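\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,microtype}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate,1]{label=(\roman*),leftmargin=25pt,itemsep=3pt,topsep=5pt,parsep=0pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\core}{\operatorname{core}}

\title{Optimal dependence on the order for connectivity keeping trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tree in a $k$-connected graph keeps the connectivity if deleting its vertices leaves a $k$-connected graph. Mader conjectured that minimum degree $m+\lfloor3k/2\rfloor-1$ forces such a copy of every tree on $m$ vertices, and Liu, Ying and Hong proved that $4m+3k-6$ is enough. We show that $m+\lfloor9k/2\rfloor-2$ is enough, so the least sufficient degree is $m+\Theta(k)$. For edge-connectivity we solve the problem exactly: minimum degree $m+k$ suffices, and this is best possible for all $k\ge2$ and all $m$. The previous bound was quadratic. Both proofs choose the tree together with a disjoint reservoir and exclude deficient cuts by choosing the two again.
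\end{abstract}

\section{Introduction}\label{sec:introduction}

Graphs in this paper are finite and simple. We write $|G|$ for the order of a graph $G$ and $\delta(G)$ for its minimum degree. A \emph{copy} of a tree $T$ in $G$ is a subgraph isomorphic to $T$, which need not be induced. Throughout, $k$ and $m$ are positive integers.

\begin{definition}\label{def:threshold}
Let $g_k(m)$ be the least integer $d$ with the following property. For every tree $T$ on $m$ vertices, every $k$-connected graph $G$ with $\delta(G)\ge d$ contains a copy $T'$ of $T$ such that $G-V(T')$ is $k$-connected. Define $g'_k(m)$ in the same way, with ``$k$-edge-connected'' replacing ``$k$-connected'' in both places.
\end{definition}

In 1972, Chartrand, Kaugars and Lick~\cite{CKL} showed that $g_k(1)\le\lfloor3k/2\rfloor$, and Fujita and Kawarabayashi~\cite{FK} later treated $m=2$. In 2010, Mader~\cite{MaderPaths} conjectured that
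\begin{equation}\label{eq:mader}
g_k(m)\le m+\lfloor3k/2\rfloor-1,
\end{equation}
and proved the corresponding statement for paths. The conjecture holds for $k=1$ by a theorem of Diwan and Tholiya~\cite{DT}, and for $k\le3$ by work of Hong and Liu~\cite{HL}. For recent developments, including the variant in which only the edges of the tree are deleted, see Clay and Jord\'an~\cite{CJ} and Liu and Ning~\cite{LN}.

The first bound valid for all $k$ and $m$ was Mader's~\cite{MaderTrees},
\[
g_k(m)\le2(k-1+m)^2+m-1.
\]
The best general bound known to us is due to Liu, Ying and Hong~\cite{LYH}:
\[
g_k(m)\le4m+3k-6.
\]
Their proof finds a highly connected subgraph with room for the whole tree, and this step costs a constant factor in $m$. Our first result removes that factor.

\begin{theorem}\label{thm:vertex}
Let $T$ be a tree on $m$ vertices. Every $k$-connected graph $G$ with $\delta(G)\ge m+\lfloor9k/2\rfloor-2$ contains a copy $T'$ of $T$ such that $G-V(T')$ is $k$-connected.
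\end{theorem}

This improves on~\cite{LYH} whenever $m\ge k/2+2$, and it proves~\eqref{eq:mader} asymptotically when $k=o(m)$. It also shows that, for $k\ge3$, the hypothesis of Mader's conjecture always allows us to keep connectivity $\lfloor k/3\rfloor$, however large the tree. We do not obtain the coefficient $3/2$, so~\eqref{eq:mader} itself remains open.

For edge-connectivity the expected answer is $m+k$. Mader~\cite{MaderEdge} proved this bound for $m=1$ in 1986. Yang and Tian~\cite{YT} proved it for $m=2$ and showed in general that
\[
g'_k(m)\le4(k+m)^2+1.
\]
Our second result settles this problem completely.

\begin{theorem}\label{thm:edge}
Let $T$ be a tree on $m$ vertices. Every $k$-edge-connected graph $G$ with $\delta(G)\ge m+k$ contains a copy $T'$ of $T$ such that $G-V(T')$ is $k$-edge-connected.
\end{theorem}

For $k\ge2$, the complete graph $K_{m+k}$ has minimum degree $m+k-1$, and deleting $m$ vertices leaves a graph which is neither $k$-connected nor $k$-edge-connected. Hence
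\[
g_k(m)=m+\Theta(k)\qquad\text{and}\qquad g'_k(m)=m+k\qquad(k\ge2).
\]

The selection principle behind both proofs resembles one in the work of Ai, Gutin and Hao~\cite{AGH} on nested cycles. They make an extremal choice among all subgraphs of the desired kind that admit a disjoint reservoir. Since the subgraph and its reservoir may both change, a deficient cut leads to a better choice. We use ideas from four other sources. Hong and Liu~\cite{HL} move a tree off vertices of low degree, and Lemma~\ref{lem:move} is a statement of that kind. Lemma~\ref{lem:cross} adapts Mader's treatment of end fragments~\cite{MaderPaths}. The orderings in Section~\ref{sec:initial} are maximum adjacency orderings, as studied by Mader and by Nagamochi and Ibaraki~\cite{NI}. The weight in Section~\ref{sec:selection} is modelled on that of Stiebitz~\cite{Stiebitz}. Apart from the max-flow min-cut theorem, everything we need is proved here.

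\subsection*{Overview of the proof}

For Theorem~\ref{thm:vertex}, a reservoir is a set $A$ inducing minimum degree at least $\lfloor3k/2\rfloor$. It comes with a support $U\supseteq A$, which avoids a copy of $T$ and in which no two vertices of $A$ are separated by fewer than $k$ vertices. The vertices of $U\setminus A$ may have very low degree in $U$. The aim is to reach $A=U$ with only the tree left outside.

Section~\ref{sec:initial} constructs a first reservoir. We delete vertices one at a time from a shrinking region with at most $k$ neighbours, always taking a vertex with the most deleted neighbours. Once this number reaches $m-1$, the deleted vertices contain $T$. The construction also shows that the graph outside the reservoir is $(m+2k-2)$-degenerate.

In Section~\ref{sec:selection} we choose a maximal reservoir and then a support of maximum weight. Suppose that the tree can be moved off a vertex with many neighbours in the support. Adding this vertex may create a dense set behind a small cut. We show that the set can be destroyed by deleting vertices of low degree, and that every such change increases the weight. Section~\ref{sec:vertex} uses degeneracy to find a vertex to which this argument applies, unless only the tree remains.

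Section~\ref{sec:edge} proves Theorem~\ref{thm:edge}. Many edge-disjoint paths can pass through one vertex, so a single vertex can carry all the paths that cross a deficient cut. This makes the reselection lossless.

\subsection*{Notation}

For a graph $H$, a vertex $v$ and a set $X\subseteq V(H)$, let $N_H(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $d_H(v,X)$ be the number of neighbours of $v$ in $X$. We drop the subscript when the graph is $G$. We abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$ and $X-v$, and write $e(X)$ for the number of edges of $G[X]$. A graph is \emph{$d$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $d$.

A \emph{separation} of $H$ is a partition $(E,Q,E')$ of $V(H)$, with empty parts allowed, such that no edge joins $E$ to $E'$. Its \emph{order} is $|Q|$ and its \emph{sides} are $E$ and $E'$. A set $A\subseteq V(H)$ is \emph{inseparable in $H$} if no separation of order less than $k$ has a vertex of $A$ in each side. Thus $H$ is $k$-connected exactly when $|H|>k$ and $V(H)$ is inseparable in $H$.

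The tree $T$ on $m$ vertices is fixed from now on, and
\[
c=\lfloor3k/2\rfloor.
\]
A vertex set is \emph{dense} if it is nonempty and induces minimum degree at least $c$. A dense set has more than $k$ vertices. A union of dense sets is dense, and we write $\core(U)$ for the union of all dense subsets of $U$.

\section{Preliminaries}\label{sec:preliminaries}

A nonempty graph of minimum degree at least $m-1$ contains a copy of $T$, by embedding its vertices greedily. We use this fact repeatedly.

\subsection{Moving the tree}

The first lemma allows some vertices to have low degree, provided that one copy of $T$ is already known.

\begin{lemma}\label{lem:move}
Let $H$ be a graph with more than $m$ vertices which contains a copy of $T$. Let $L\subseteq V(H)$ be nonempty, and suppose that every vertex outside $L$ has degree at least $m$. Then some copy of $T$ in $H$ omits a vertex of $L$.
\end{lemma}
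\begin{proof}
Suppose that every copy contains $L$, and identify $T$ with one copy. Call a set $P$ with $V(H)\setminus V(T)\subseteq P\subseteq V(H)\setminus L$ \emph{loose} if, for each $y\in P$, some embedding of $T$ in $H$ omits $y$ and fixes every vertex of $V(T)\setminus P$. The nonempty set $V(H)\setminus V(T)$ is loose. Let $P$ be a maximal loose set.

If $N_H(P)=\varnothing$ or $|V(H)\setminus P|=1$, then $H[P]$ has minimum degree at least $m-1$ and contains a copy of $T$ disjoint from $L$. Neither case can therefore occur. Since all vertices outside $P$ belong to $T$, there are $x\in N_H(P)$ and a component $S$ of $T-x$ with $V(S)\not\subseteq P$. Choose them with $|S|$ minimum. Root $S$ at the neighbour of $x$ in $T$, call a vertex of $S$ \emph{terminal} if it has no child, and let $\ell$ be the number of terminal vertices.

If $x'\in V(S)\cap N_H(P)$, then the subtree at any child of $x'$ is a component of $T-x'$ smaller than $S$, and so lies in $P$. Thus no vertex of $V(S)\cap N_H(P)$ is a descendant of another, and
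\begin{equation}\label{eq:antichain}
|V(S)\cap N_H(P)|\le\ell.
\end{equation}

Fix any $w\in V(S)\setminus P$. Take a neighbour $y\in P$ of $x$, and an embedding $\varphi$ which omits $y$ and fixes $V(T)\setminus P$. Keep $\varphi$ on $T-V(S)$, and embed $S$ afresh, starting by sending its root to $y$.

We first map the other nonterminal vertices of $S$ into $P$, parents before children. At each step at most $m-\ell-1$ vertices have been embedded. The image of the parent lies in $P$ and so has at least $m$ neighbours, of which at least $\ell+2$ are unused. Every vertex outside $P\cup V(S)$ is fixed by $\varphi$ and is in use. Hence the unused neighbours outside $P$ lie in $V(S)\cap N_H(P)$, and~\eqref{eq:antichain} leaves an unused neighbour in $P$. We then embed the remaining terminal vertices. Each time, the image of the parent lies in $P$ and has at least two unused neighbours, so we can avoid $w$.

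The resulting embedding omits $w$ and fixes $V(T)\setminus(P\cup V(S))$. As $w$ was arbitrary and every copy contains $L$, the set $V(S)$ is disjoint from $L$. It follows that $P\cup V(S)$ is loose, contrary to the maximality of $P$.
\end{proof}

\subsection{Crossing separations}

The next lemma supplies vertices whose deletion is harmless. It makes no assumption on the degrees of the vertices outside $B$.

\begin{lemma}\label{lem:cross}
Let $A\subseteq B$ be dense sets in a graph $H$, with $A$ inseparable in $H$, and let $j\in\{k-1,k\}$. Let $F\subseteq V(H)$ be minimal under inclusion subject to
\begin{equation}\label{eq:pocket}
F\cap B\ne\varnothing,\qquad |N_H(F)|\le j,\qquad A\not\subseteq F\cup N_H(F).
\end{equation}
Then $A-z$ is inseparable in $H-z$ for every $z\in F$.
\end{lemma}
\begin{proof}
Otherwise $H$ has a separation $(E,Q,E')$ of order at most $k$ such that $z\in Q$ and $A$ meets both sides. Let $S=N_H(F)$ and $F'=V(H)\setminus(F\cup S)$. We call $F,F'$ the \emph{rows} and $E,E'$ the \emph{columns}. For a row $\rho$ or a column $\gamma$, denote the other row or column by $\bar\rho$ or $\bar\gamma$. The \emph{corner} $\rho\cap\gamma$ has at most
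\[
b(\rho,\gamma)=|\rho\cap Q|+|S\cap Q|+|S\cap\gamma|
\]
external neighbours, and opposite corners satisfy
\begin{equation}\label{eq:opposite}
b(\rho,\gamma)+b(\bar\rho,\bar\gamma)=|S|+|Q|\le j+k.
\end{equation}

Mark a corner in the row $F$ if it meets $B$, and a corner in the row $F'$ if it meets $A$. If $F'\cap\gamma$ is marked, its neighbourhood separates a vertex of $A$ from $A\cap\bar\gamma$, so $b(F',\gamma)\ge k$. If $F\cap\gamma$ is marked, then it is a proper subset of $F$ satisfying the first and third conditions of~\eqref{eq:pocket}, so $b(F,\gamma)\ge j+1$. By~\eqref{eq:opposite}, two opposite corners cannot both be marked. Consequently some row or some column has no marked corner. Moreover, a marked corner has $b(\rho,\gamma)\ge k\ge\max\{|S|,|Q|\}$, which gives
\begin{equation}\label{eq:marked}
|\rho\cap Q|\ge|S\cap\bar\gamma|,\qquad |S\cap\gamma|\ge|\bar\rho\cap Q|.
\end{equation}

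If a column $\gamma$ has no marked corner, then $\varnothing\ne A\cap\gamma\subseteq S$. A vertex of $A\cap\gamma$ has at least $c$ neighbours in $A$, all in $(S\cap\gamma)\cup Q$. Thus $|S\cap\gamma|\ge c+1-k>k/2$. In the same way, a row $\rho$ with no marked corner has $|\rho\cap Q|>k/2$; here we use $B$ for the row $F$ and $A$ for the row $F'$.

Suppose that the column $\bar\gamma$ has no marked corner, so $|S\cap\bar\gamma|>k/2$. For each row $\rho$, either $\rho\cap\gamma$ is marked and~\eqref{eq:marked} applies, or $\rho$ has no marked corner. In both cases $|\rho\cap Q|>k/2$. Adding over the two rows gives $|Q|>k$, a contradiction. If instead some row has no marked corner, the same argument with rows and columns exchanged gives $|S|>k$, again a contradiction.
\end{proof}

\section{An initial reservoir}\label{sec:initial}

This section produces one dense set whose vertices stay well connected after a copy of $T$ has been deleted. We may delete far more than $m$ vertices at this stage. The surplus will be returned later.

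\begin{definition}\label{def:reservoir}
A dense set $A\subseteq V(G)$ is a \emph{reservoir} if there is a set $U$ with $A\subseteq U\subseteq V(G)$ such that $A$ is inseparable in $G[U]$ and $G-U$ contains a copy of $T$. Any such $U$ is a \emph{support} of $A$.
\end{definition}

\subsection{Trees in maximum adjacency orderings}

\begin{lemma}\label{lem:order}
Let $y_1,\ldots,y_t$ be distinct vertices of $G$, and put $Y_i=\{y_1,\ldots,y_i\}$, with $Y_0=\varnothing$. Suppose that
\begin{equation}\label{eq:MA}
d(y_i,Y_{i-1})\ge d(y_j,Y_{i-1})\qquad(1\le i<j\le t)
\end{equation}
and that $d(y_t,Y_{t-1})\ge m-1$. Then $G[Y_t]$ contains a copy of $T$.
\end{lemma}
\begin{proof}
We prove the following by induction on the order of a rooted tree $S$. If $W$ is a vertex set with $y_j\notin W$ and
\begin{equation}\label{eq:capacity}
d(y_j,Y_{j-1})\ge|S|-1+|W\cap Y_{j-1}|,
\end{equation}
then $S$ embeds in $G[Y_j\setminus W]$ with its root at $y_j$. The lemma is the case $S=T$, $j=t$ and $W=\varnothing$.

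The statement is trivial for $|S|=1$. Otherwise let $S_1$ be the subtree at a child of the root, and let $S_2=S-V(S_1)$. By~\eqref{eq:capacity}, $y_j$ has a neighbour in $Y_{j-1}\setminus W$. Let $y_i$ be the last such neighbour. All neighbours of $y_j$ in $Y_{j-1}\setminus Y_i$ belong to $W$, so~\eqref{eq:MA} and~\eqref{eq:capacity} give
\[
\begin{aligned}
d(y_i,Y_{i-1})&\ge d(y_j,Y_{j-1})-1-|W\cap(Y_{j-1}\setminus Y_i)|\\
&\ge|S|-2+|W\cap Y_{i-1}|.
\end{aligned}
\]
By induction, $S_1$ embeds in $G[Y_i\setminus W]$ with its root at $y_i$. Add its image to $W$. Then~\eqref{eq:capacity} holds for $S_2$ and the enlarged set, so $S_2$ embeds disjointly with its root at $y_j$. The edge $y_iy_j$ completes the embedding.
\end{proof}

\subsection{Deleting inside nested regions}

\begin{lemma}\label{lem:initial}
Every $k$-connected graph $G$ with $\delta(G)\ge m+c+2k-1$ has a reservoir $A$ such that $G-A$ is $(m+2k-2)$-degenerate.
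\end{lemma}
\begin{proof}
We maintain disjoint sets $Y,Z,F\subseteq V(G)$, consisting of the deleted vertices, the boundary vertices of past regions, and the current region. Write $H=G-Y$ and $A=V(H)\setminus Z$. At the start of each round the following will hold.
\begin{enumerate}
\item $F\ne\varnothing$, $N_H(F)\subseteq Z$ and $|N_H(F)|\le k$. Either $F=V(H)$ or $A\not\subseteq F\cup N_H(F)$.
\item Every vertex of $A$ has at most $m+2k-1$ neighbours in $Y\cup Z$.
\item $A$ is inseparable in $H$.
\item Every vertex of $F$ has at most $m-1$ neighbours in $Y$.
\end{enumerate}
These are true initially, with $Y=Z=\varnothing$ and $F=V(G)$. Note that (ii) makes $A$ dense.

Call a nonempty set $F^*\subseteq F$ a \emph{pocket} if $|N_H(F^*)|\le k$ and $A\not\subseteq F^*\cup N_H(F^*)$. If there is a pocket, let $F^*$ be a minimal one. Otherwise $F=V(H)$ by (i), and we put $F^*=F$. Choose $y\in F^*$ with $d(y,Y)$ maximum, and set
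\[
Y'=Y+y,\qquad Z'=Z\cup N_H(F^*),\qquad F'=F^*-y.
\]
Let $H'$ and $A'$ be the corresponding graph and set. If $d(y,Y)=m-1$, this is the last round. We check that (i)--(iii) hold for the new sets, and that (iv) also holds unless the round was the last.

The vertex $y$ has at least $\delta(G)-(m-1)-k\ge1$ neighbours in $F^*$, so $F'\ne\varnothing$. Also $N_{H'}(F')\subseteq N_H(F^*)$. If $F^*$ is a pocket, any vertex of $A$ outside $F^*\cup N_H(F^*)$ remains in $A'$. If it is not, then $F'=V(H')$. This proves (i).

For (ii), let $a\in A'$. All vertices added to $Y\cup Z$ in this round lie in $F$. If $a\notin F$, then $a$ has no neighbour in $F$, and its count is unchanged. If $a\in F\setminus F^*$, then $a$ is not adjacent to $y$, so it has at most $m-1$ neighbours in $Y'$. Its neighbours in $Z'$ lie in $N_H(F)\cup N_H(F^*)$, and there are at most $2k$ of them. If $a\in F^*$, it has at most $m$ neighbours in $Y'$ and at most $k$ in $Z'$.

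If $F^*$ is a pocket, Lemma~\ref{lem:cross} with $B=A$ and $j=k$ shows that $A-y$, and hence its subset $A'$, is inseparable in $H'$. If there is no pocket, then $Z=\varnothing$ and $H$ has no separation of order at most $k$ with two nonempty sides. So (iii) holds in this case too. Finally, if $d(y,Y)\le m-2$, then (iv) follows from the choice of $y$.

The region shrinks in every round and is never empty, so a last round occurs. Because the regions are nested, the deleted vertices satisfy~\eqref{eq:MA} in their order of deletion. By Lemma~\ref{lem:order}, the final set $Y$ contains a copy of $T$. Thus the final set $A$ is a reservoir with support $V(G)\setminus Y$.

To prove degeneracy, order $Y\cup Z$ by rounds, listing in each round the vertices of $Z'\setminus Z$ first and then $y$. A vertex of $Z'\setminus Z$ lies in $F$. It has at most $m-1$ neighbours in $Y$, at most $k$ in $Z$, and at most $k-1$ in $Z'\setminus Z$. The vertex $y$ has at most $m-1$ neighbours in $Y$ and at most $k$ in $Z'$. Hence every vertex of $G-A$ has at most $m+2k-2$ earlier neighbours.
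\end{proof}

\section{Choosing the reservoir}\label{sec:selection}

In this section and the next, $G$ is $k$-connected and
\begin{equation}\label{eq:degree}
\delta(G)\ge m+\lfloor9k/2\rfloor-2=m+c+3k-2.
\end{equation}
Lemma~\ref{lem:initial} applies, since $3k-2\ge2k-1$. Among all reservoirs containing the one it provides, let $A$ be maximal under inclusion. Both the support and the copy of $T$ are free to change in this choice. We have that
\begin{equation}\label{eq:degenerate}
G-A\text{ is }(m+2k-2)\text{-degenerate}.
\end{equation}

Every support $U$ of $A$ satisfies $A\subseteq\core(U)$. Call $U$ \emph{clean} if equality holds. The maximality of $A$ places any further dense part of a support behind a small cut.

\begin{lemma}\label{lem:clean}
If a support $U$ of $A$ is not clean, then there is a nonempty set $F\subseteq U\setminus A$ such that $|N_{G[U]}(F)|\le k-1$ and $U-z$ is a support of $A$ for every $z\in F$.
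\end{lemma}
\begin{proof}
Let $H=G[U]$ and $B=\core(U)$. If $B$ were inseparable in $H$, it would be a reservoir properly containing $A$. Hence some separation of $H$ of order less than $k$ has vertices of $B$ in both sides. As $A$ is inseparable, one side $F_0$ is disjoint from $A$. Since $|A|>k$, the set $F_0$ satisfies~\eqref{eq:pocket} with $j=k-1$. Let $F\subseteq F_0$ be minimal subject to~\eqref{eq:pocket}. For $z\in F$, Lemma~\ref{lem:cross} shows that $A$ is inseparable in $G[U-z]$, and $G-(U-z)$ still contains a copy of $T$.
\end{proof}

Repeated use of Lemma~\ref{lem:clean} shows that clean supports exist. Among them, fix $U$ maximising the weight
\[
\Psi(U)=e(U)-\left(c+k-\tfrac12\right)|U|.
\]
The weight increases when we add a vertex with at least $c+k$ neighbours in the current set. It also increases when we delete a vertex with at most $c+k-1$ such neighbours.

\begin{lemma}\label{lem:reselect}
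If $v\notin U$ and $G-(U+v)$ contains a copy of $T$, then $d(v,U)\le c+k-1$.
\end{lemma}
\begin{proof}
Suppose not. Then $U+v$ is a support of $A$ with $\Psi(U+v)>\Psi(U)$. Consider any support $U'\subseteq U+v$ of $A$ which is not clean, and take $F$ from Lemma~\ref{lem:clean} applied to $U'$. We claim that some $z\in F$ has $d(z,U')\le c+k-1$.

If $F=\{v\}$, then $v$ has at most $k-1$ neighbours in $U'$. Otherwise $F-v$ is a nonempty subset of $U\setminus A$. It is not dense, because $U$ is clean. So some $z\in F-v$ has at most $c-1$ neighbours in $F-v$. Its other neighbours in $U'$ lie in $N_{G[U']}(F)+v$, a set of size at most $k$. This proves the claim.

Thus $U'-z$ is a support of $A$ of larger weight than $U'$. Starting from $U+v$ and repeating this step, we reach a clean support of weight greater than $\Psi(U)$. This contradicts the choice of $U$.
\end{proof}

\section{Proof of Theorem~\ref{thm:vertex}}\label{sec:vertex}

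It remains to see that the chosen support leaves out nothing but the tree.

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Choose $A$ and $U$ as in Section~\ref{sec:selection}. Let $R=V(G)\setminus U$, and let
\[
L=\{v\in R:d(v,U)\ge c+k\}.
\]
By~\eqref{eq:degree}, every vertex of $R\setminus L$ has at least $m+2k-1$ neighbours in $R$. The graph $G[R]$ is a nonempty subgraph of $G-A$, so~\eqref{eq:degenerate} implies that $L\ne\varnothing$.

If $|R|>m$, then Lemma~\ref{lem:move} gives a copy of $T$ in $G[R]$ which omits a vertex of $L$, contrary to Lemma~\ref{lem:reselect}. Hence $|R|=m$, and $R=V(T')$ for a copy $T'$ of $T$. Now $\delta(G[U])\ge\delta(G)-m\ge c$, so $U=\core(U)=A$. Therefore $|U|>k$ and $U$ is inseparable in $G[U]$. In other words, $G-V(T')$ is $k$-connected.
\end{proof}

\section{Proof of Theorem~\ref{thm:edge}}\label{sec:edge}

Let $G$ be $k$-edge-connected with $\delta(G)\ge m+k$, and fix a vertex $r$. For $U\ni r$ and $v\in U-r$, let $\lambda_U(v)$ be the maximum number of edge-disjoint $v$--$r$ paths in $G[U]$. The role of the reservoir is now played by
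\[
K(U)=\{r\}\cup\{v\in U-r:\lambda_U(v)\ge k\}.
\]
Clearly $K(U)\subseteq K(W)$ whenever $U\subseteq W$. We first show that the neighbours of a vertex outside $K(U)$ can be pruned, in two nested sets at once.

\begin{lemma}\label{lem:hub}
Let $v\in U\setminus K(U)$, and let $U'$ be obtained from $U$ by deleting some neighbours of $v$ other than $r$. If $\lambda_{U'}(v)=\lambda_U(v)=d(v,U')$, then $K(U')=K(U)$.
\end{lemma}
\begin{proof}
Let $j=\lambda_U(v)<k$. Choose $D\subseteq U-r$ with $v\in D$ such that exactly $j$ edges of $G[U]$ leave $D$. Then $K(U)\cap D=\varnothing$. Take $j$ edge-disjoint $v$--$r$ paths in $G[U']$. Each of them uses exactly one edge leaving $D$, and every such edge $e$ is used. Let $Q_e$ be the initial segment, ending with $e$, of the path through $e$. In particular, every neighbour of $v$ in $U\setminus D$ lies in $U'$, so $U\setminus U'\subseteq D$.

Let $x\in K(U)-r$, and take $k$ edge-disjoint $x$--$r$ paths in $G[U]$. For each path that meets $D$, let $e$ be its first edge entering $D$ and $e'$ its last edge leaving $D$. Replace the segment from $e$ to $e'$ by the reverse of $Q_e$ followed by $Q_{e'}$. No $Q_e$ is used twice, so we obtain $k$ edge-disjoint $x$--$r$ walks in $G[U']$. Hence $x\in K(U')$.
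\end{proof}

\begin{lemma}\label{lem:prune}
Let $r\in U\subseteq W\subseteq V(G)$ and $v\in U\setminus K(U)$. Then there are $U'\subseteq U$ and $W'\subseteq W$ with $r,v\in U'\subseteq W'$ such that
\begin{enumerate}
\item $K(U')=K(U)$ and $|U'|\le|U|-d(v,U)+k-1$;
\item $|W'|\le|W|-d(v,W)+k$, and either $v\in K(W')$ or $K(W')=K(W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give every edge capacity one, and build an integral flow from $v$ to $r$ along shortest augmenting paths. Work in $G[U]$ until the value is $j=\lambda_U(v)\le k-1$, and then continue in $G[W]$ until the value is $j^+=\min\{k,\lambda_W(v)\}$.

An augmenting path never returns to $v$. So it begins with an unused edge at $v$, and that edge stays in use afterwards. Since the path is shortest, it contains no other vertex joined to $v$ by an unused edge. Consequently the first $j$ augmenting paths together contain exactly $j$ neighbours of $v$, and all $j^+$ paths together contain exactly $j^+$ neighbours of $v$.

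Obtain $U'$ from $U$ by deleting the neighbours of $v$ on none of the first $j$ paths. Obtain $W'$ from $W$ by deleting the neighbours of $v$ on none of the $j^+$ paths. Then $U'\subseteq W'$. The vertex $r$ is not deleted, because if it is adjacent to $v$ then $j\ge1$ and it lies on the first path. A flow uses only edges of the augmenting paths that built it, so
\[
\lambda_{U'}(v)=d(v,U')=j,\qquad \lambda_{W'}(v)=d(v,W')=j^+.
\]
Both size bounds follow, and Lemma~\ref{lem:hub} gives $K(U')=K(U)$. If $j^+=k$, then $v\in K(W')$. If $j^+<k$, Lemma~\ref{lem:hub} gives $K(W')=K(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Call $U\ni r$ a \emph{base} if $G-U$ contains a copy of $T$. The set $\{r\}$ is a base, and every subset of a base that contains $r$ is a base. Among the sets $K(U)$ with $U$ a base, fix one, $K$, of maximum size. A pair $(U,W)$ is \emph{eligible} if $U$ is a base, $U\subseteq W\subseteq V(G)$, and
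\[
K(U)=K\subsetneq K(W).
\]
Eligible pairs exist, since $K(V(G))=V(G)\ne K$. Choose one with $|W|$ minimum and, subject to this, with $|U|$ minimum. Let $R=V(G)\setminus U$.

Call a vertex $v\notin K$ \emph{available} if $U+v$ is a base. This includes every vertex of $U\setminus K$. For an available vertex $v$, the maximality of $K$ gives $K(U+v)=K$. We may therefore apply Lemma~\ref{lem:prune} to $U+v\subseteq W+v$. The resulting pair $(U',W')$ is eligible: $U'$ is a base with $K(U')=K$, and $K(W')$ contains either $K+v$ or $K(W)$. It also satisfies
\begin{equation}\label{eq:sizes}
|U'|\le|U+v|-d(v,U)+k-1,\qquad |W'|\le|W+v|-d(v,W)+k.
\end{equation}
The choice of $(U,W)$ now has four consequences for an available vertex $v$.
\begin{enumerate}
\item If $v\in R$, then $d(v,U)\le k$. Otherwise $|U'|<|U|$ and $|W'|\le|W|$.
\item If $v\in U$, then $d(v,U)\le k-1$. Otherwise $|U'|<|U|$ and $|W'|\le|W|$.
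\item If $v\notin W$, then $d(v,W)\le k+1$. Otherwise $|W'|<|W|$.
\item If $v\in W$, then $d(v,W)\le k$. Otherwise $|W'|<|W|$.
\end{enumerate}

Suppose that $|R|>m$, and let $L=\{v\in R:d(v,U)\ge k+1\}$. Every vertex of $R\setminus L$ has at least $m$ neighbours in $R$. If $L\ne\varnothing$, Lemma~\ref{lem:move} makes some vertex of $L$ available, contrary to (i). Thus $\delta(G[R])\ge m$. Deleting any one vertex of $G[R]$ leaves minimum degree at least $m-1$, so every vertex of $R$ is available.

If $W=V(G)$, then any $v\in R$ has $d(v,W)\ge m+k$, contrary to (iv). Hence $G-W$ is nonempty. Its vertices lie in $R$, so by (iii) it has minimum degree at least $m-1$ and contains a copy of $T$. Then $W$ is a base with $|K(W)|>|K|$, which contradicts the choice of $K$.

We conclude that $|R|=m$, so $R=V(T')$ for a copy $T'$ of $T$. Every vertex of $U$ then has at least $k$ neighbours in $U$, and (ii) gives $U=K$. Thus every vertex of $U-r$ is joined to $r$ by $k$ edge-disjoint paths in $G[U]$, and $G-V(T')$ is $k$-edge-connected.
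\end{proof}

The gap between Theorem~\ref{thm:vertex} and~\eqref{eq:mader} has two sources. In Lemma~\ref{lem:reselect}, the vertex to be deleted may be adjacent to the whole of a small cut, which costs about $k$. In Lemma~\ref{lem:initial}, a vertex may be adjacent to two consecutive boundaries, which costs about $2k$. Mader's conjecture would need both losses to be avoided.

\end{document}
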